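\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\Sym{\mathrm{Sym}}
\def\Sz{\mathrm{Sz}}
\def\PSL{\mathrm{PSL}}
\def\SL{\mathrm{SL}}
\def\AGL{\mathrm{AGL}}
\def\D{\mathrm{D}}
\def\Irr{\mathrm{Irr}}
\def\le{\leqslant}
\def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Intersecting subsets in Suzuki groups]{Intersecting subsets in Suzuki groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the Suzuki group $G=\Sz(q)$ be a transitive permutation group on $\Omega$, and let $S\subseteq G$ be intersecting.
A theorem of Li, Pantangi, Song and Xie (2024) states that $|S|<\frac{\sqrt2}{2}|G_\omega||\Omega|^{1/2}$.
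We give a short proof, based on a double count and one inequality for the characters induced from a Borel subgroup.
It needs no character table, no conjugacy class sizes and no eigenvalue computations, and it uses the stabilizer $G_\omega$ only through its order.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G\le\Sym(\Omega)$ is finite and transitive, and $G_\omega$ is the stabilizer of a point $\omega\in\Omega$.

\begin{definition}
A subset $S\subseteq G$ is \emph{intersecting} if each of its \emph{ratios} $xy^{-1}$, where $x,y\in S$, has a fixed point in $\Omega$.
\end{definition}

If no intersecting subset is larger than $G_\omega$, then $G$ is said to have the \emph{EKR property}, after Erd\H{o}s, Ko and Rado; see \cite{GM} for background.
Meagher, Spiga and Tiep \cite{MST} proved this property for $2$-transitive groups.
It fails for many other groups, see \cite{LPSX,MRS}, and Li, Pantangi, Song and Xie \cite{LPSX} measure the failure as follows.

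\begin{definition}
For an intersecting subset $S$ of largest size, put
\[
\rho(G/\Omega)=\frac{|S|}{|G_\omega|\sqrt{|\Omega|}}=\frac{|S|}{\sqrt{|G||G_\omega|}}.
\]
\end{definition}

They conjecture that $\rho$ is bounded on quasiprimitive groups.
Their main result in this direction is the theorem that we reprove.

\begin{theorem}[{\cite[Theorem 1.5]{LPSX}}]\label{thm:main}
Let $q=2^e$ with $e$ odd. If $G\le\Sym(\Omega)$ is transitive and $G\cong\Sz(q)$, then $\rho(G/\Omega)<\frac{\sqrt2}{2}$.
\end{theorem}

The proof in \cite[Section 4]{LPSX} goes through the subgroups of $\Sz(q)$ type by type.
It computes the spectra of nine families of weighted derangement graphs from the full character table, and applies the Hoffman bound to each.

We instead sum a few characters over the ratios of $S$.
Such sums are nonnegative and have a known weighted total, so all other characters can be discarded without being known.
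The main observation is that, unless $q-1$ divides $|G_\omega|$, several irreducible characters agree on all ratios of $S$ with the permutation character of degree $q^2+1$.
Their sums are therefore large, which forces $S$ to be small.

The positivity principle (Lemma~\ref{lem:E}) is Delsarte's \cite{Del}, specialized to the conjugacy class scheme.
The characters that we construct are those called $X$ and $X_i$ by Suzuki \cite{Suz}.
For subfield subgroups and subgroups of $\ZZ_{q+\sqrt{2q}+1}{:}\ZZ_4$, the estimate of Lemma~\ref{lem:B} is obtained by eigenvalues in \cite[Sections 4.3 and 4.4]{LPSX}.
Lemma~\ref{lem:C} also follows from the EKR property of the $2$-transitive action of $\Sz(q)$, which is derived from the character table in \cite[Proposition 4.1]{MST}.
We prove all of these here.
Apart from basic character theory, the proof quotes only the two classical facts (S1) and (S2) below.

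Section~\ref{sec:char} contains the positivity principle, and Section~\ref{sec:Sz} proves Theorem~\ref{thm:main}.
Section~\ref{sec:ex} is independent of that proof, and briefly recovers the two theorems of \cite{LPSX} that rest on examples.

\section{Characters and intersecting subsets}\label{sec:char}

Fix a nonempty subset $S\subseteq G$. For a class function $\phi$ of $G$, let
\[
E(\phi)=\frac1{|S|}\sum_{x,y\in S}\phi(xy^{-1}).
\]
Then $E$ is linear, $E(1_G)=|S|$, and $E(\phi)$ depends only on the values of $\phi$ on the ratios of $S$.

\begin{lemma}\label{lem:E}
We have $E(\chi)\ge0$ for each character $\chi$ of $G$, and
\[
\sum_{\chi\in\Irr(G)}\chi(1)E(\chi)=|G|.
\]
\end{lemma}

\begin{proof}
Let $U$ be a unitary representation affording $\chi$, and let $M=\sum_{x\in S}U(x)$.
Then $|S|E(\chi)=\mathrm{tr}(MM^*)\ge0$.
The identity holds because the regular character $\sum_\chi\chi(1)\chi$ equals $|G|$ at $1$ and vanishes elsewhere.
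\end{proof}

\section{Intersecting subsets of Suzuki groups}\label{sec:Sz}

Let $G=\Sz(q)$ and $n=q^2+1$.
Then $|G|=nq^2(q-1)$, and the three factors are pairwise coprime.
We use the following facts from \cite{Suz}; see also \cite[Chapter XI, \S3]{HB}.

\begin{enumerate}
\item[(S1)]
$G$ acts $2$-transitively on a set $\Delta$ of size $n$, and only the identity fixes three points.
For distinct $\alpha,\beta\in\Delta$, we have $B:=G_\alpha=Q{:}K$, where $Q$ is regular on $\Delta\setminus\{\alpha\}$ and $K=G_{\alpha\beta}\cong\ZZ_{q-1}$.
Some involution $w$ interchanges $\alpha$ and $\beta$ and inverts $K$.

\item[(S2)] (\cite[Theorem 9]{Suz})
If $q>2$, then each proper subgroup of $G$ embeds in $B$, in $\D_{2(q-1)}$, in $\ZZ_{q\pm\sqrt{2q}+1}{:}\ZZ_4$, or in $\Sz(q_0)$ with $q$ a proper power of $q_0$.
\end{enumerate}

\begin{lemma}\label{lem:fix}
If $1\ne g\in G$ fixes exactly $2$, $1$ or $0$ points of $\Delta$, then $|g|$ divides $q-1$, $q^2$ or $n$, respectively.
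\end{lemma}

\begin{proof}
The first case is clear.
The non-identity elements of $B$ with a second fixed point number $q^2(q-2)$, so they fill $B\setminus Q$; this gives the second case.
In the third case $g$ is not an involution, as $n$ is odd.
Since $Kw$ consists of involutions, $g$ has no $2$-cycle.
So each cycle of $g$ has length at least $3$, and hence length $|g|$, by (S1).
\end{proof}

Let $\Lambda\cong\ZZ_{q-1}$ be the group of linear characters of $B$ that are trivial on $Q$.
For $\lambda\in\Lambda$, let $\chi_\lambda$ be the induced character of $G$, of degree $n$.
The induction formula reads
\begin{equation}\label{eq:ind}
\chi_\lambda(g)=\sum_{\delta\in\Delta,\ \delta^g=\delta}\lambda(g_\delta),
\end{equation}
where $g_\delta\in B$ is the conjugate of $g$ by a chosen element mapping $\delta$ to $\alpha$.
In particular, $\chi_1$ is the permutation character on $\Delta$.
By $2$-transitivity, $\chi_1=1_G+X$ with $X$ irreducible of degree $q^2$.

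\begin{lemma}\label{lem:key}
For each nonempty subset $S\subseteq G$,
\[
|S|+q^2E(X)+\frac n2\sum_{1\ne\lambda\in\Lambda}E(\chi_\lambda)\le|G|.
\]
\end{lemma}

\begin{proof}
We have $G=B\cup BwB$ and $B\cap B^w=K$, and $w$ inverts $K$.
Mackey's formula thus gives
$\langle\chi_\lambda,\chi_\mu\rangle=\langle\lambda,\mu\rangle_B+\langle\lambda^{-1},\mu\rangle_K$.
As $|\Lambda|$ is odd, the characters $\chi_\lambda$ with $\lambda\ne1$ are irreducible, and each arises from exactly two elements $\lambda^{\pm1}$.
Now apply Lemma~\ref{lem:E}, keeping only these characters, $1_G$ and $X$.
\end{proof}

For the rest of this section, $S$ is a nonempty intersecting subset of $G\le\Sym(\Omega)$, and
\[
t=\gcd(|G_\omega|,q-1),\qquad m=(q-1)/t.
\]
Each ratio of $S$ is conjugate to an element of $G_\omega$, so \emph{its order divides $|G_\omega|$}.
This is the only property of $S$ that we use.

\subsection{$|G_\omega|$ divides $q-1$}

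\begin{lemma}\label{lem:A}
If $|G_\omega|=t$, then $|S|\le nt/2$.
\end{lemma}

\begin{proof}
Right translation preserves ratios, so we may assume $1\in S$.
Then each element of $S\setminus\{1\}$ has order dividing $t$, and fixes two points of $\Delta$ by Lemma~\ref{lem:fix}.
The elements of $S\cap B$ map into the subgroup of order $t$ of the cyclic group $B/Q$, and they do so injectively because ratios have odd order.
So $\alpha$, and likewise each point of $\Delta$, is fixed by at most $t$ elements of $S$.
Counting the pairs $(x,\delta)\in S\times\Delta$ with $\delta^x=\delta$ gives $2|S|\le nt$.
\end{proof}

\subsection{$q-1$ does not divide $|G_\omega|$}

\begin{lemma}\label{lem:B}
If $m>1$, then $|S|\le 2q^2(q-1)/(m-1)$.
\end{lemma}

\begin{proof}
Let $\lambda\in\Lambda$ satisfy $\lambda^m=1$, and let $g$ be a ratio of $S$.
In $B/Q\cong\ZZ_{mt}$, the image of each $g_\delta$ in \eqref{eq:ind} has order dividing $t$, and so is an $m$-th power.
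Thus $\lambda(g_\delta)=1$, and $\chi_\lambda(g)=\chi_1(g)$. It follows that
\[
E(\chi_\lambda)=E(\chi_1)=|S|+E(X)\ge|S|.
\]
There are $m-1$ such $\lambda\ne1$, so Lemma~\ref{lem:key} gives $\frac n2(m-1)|S|\le|G|$.
\end{proof}

\subsection{$q-1$ divides $|G_\omega|$}

\begin{lemma}\label{lem:C}
If $m=1$, then $|S|\le q^2(q-1)$.
\end{lemma}

\begin{proof}
We first note that $|G_\omega|$ is coprime to $n$.
For $q=2$, this holds because $G_\omega$ is core-free in $G=\ZZ_5{:}\ZZ_4$.
For $q>2$, the numbers $q\pm\sqrt{2q}+1$ and $q_0^2+1$ divide $n$, so $B$ and $\D_{2(q-1)}$ are the only groups listed in (S2) of order divisible by $q-1$.
Both have order coprime to $n$.

By Lemma~\ref{lem:fix}, each ratio $g\ne1$ of $S$ therefore fixes one or two points of $\Delta$. Let
\[
\psi=qX+\sum_{1\ne\lambda\in\Lambda}\chi_\lambda .
\]
If $g$ fixes one point $\delta$, then $X(g)=0$ and $g_\delta\in Q$, so $\psi(g)=q-2$ by \eqref{eq:ind}.
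If $g$ fixes two points, then $X(g)=1$, and each of the two elements $g_\delta$ lies outside $Q$ and has $\sum_{\lambda\ne1}\lambda(g_\delta)=-1$.
So again $\psi(g)=q-2$.
Finally, $\psi(1)=q^3+(q-2)n=(q-2)+2q^2(q-1)$. Hence
\[
E(\psi)=(q-2)|S|+2q^2(q-1).
\]
Since $n/2\ge q$ and $E(\chi_\lambda)\ge0$, Lemma~\ref{lem:key} yields
\[
|G|\ge|S|+qE(\psi)=(q-1)^2|S|+2q^3(q-1).
\]
As $|G|-2q^3(q-1)=q^2(q-1)^3$, the lemma follows.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Take $S$ of largest size, and write $\rho=\rho(G/\Omega)$.
We must show that
\[
\rho^2=\frac{|S|^2}{nq^2mt\,|G_\omega|}<\frac12 .
\]
If $|G_\omega|=t$, then Lemma~\ref{lem:A} gives $\rho^2\le n/(4q^2m)<1/2$.
So assume that $|G_\omega|\ge2t$.
If $m=1$, then Lemma~\ref{lem:C} gives $\rho^2\le q^2/(2n)<1/2$.
If $m>1$, then $m\ge7$, because $2^e-1$ is coprime to $30$ when $e$ is odd.
Lemma~\ref{lem:B} then gives
\[
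\rho^2\le\frac{q^2}{n}\cdot\frac{2m}{(m-1)^2}<\frac{14}{36}<\frac12,
\]
as required. \qed

\section{Examples of large intersecting subsets}\label{sec:ex}

If $R$ is a semiregular subgroup of a transitive group $G$, then an intersecting subset $S$ meets each coset $Rg$ at most once.
This gives the standard bound $|R||S|\le|G|$.
By \cite{Pra}, a quasiprimitive group that is neither almost simple nor of product action type has a regular subgroup, and so it has the EKR property.
This is the first assertion of \cite[Theorem 1.3]{LPSX}, proved as it is there.
The remaining assertions concern the following groups, which are taken from \cite[Section 3]{LPSX}.

\begin{example}
Let $q\ge4$ be a power of $2$, and let $\Sigma$ be the set of $2$-subsets of $\FF_q\cup\{\infty\}$.
The group $\PSL(2,q)$ is primitive on $\Sigma$, with stabilizer $\D_{2(q-1)}$, so $G=\PSL(2,q)\wr\Sym(\ell)$ is primitive on $\Omega=\Sigma^\ell$.
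It is simple if $\ell=1$, and of product action type otherwise.
Let $R=\ZZ_{q+1}^\ell$, which is semiregular, and let $S=\AGL(1,q)\wr\Sym(\ell)$.

Each element of $\AGL(1,q)$ fixes two projective points or is an involution, so it fixes a member of $\Sigma$.
An element of $S$ then fixes a point of $\Omega$: on each of its cycles of coordinates, choose a fixed point of the cycle product and carry it round the cycle.
Thus the subgroup $S$ is intersecting.
As $|R||S|=|G|$, it has largest size, $G=RS$, and
\[
\rho(G/\Omega)=\Bigl(\frac{q}{2(q+1)}\Bigr)^{\ell/2}.
\]
This increases to $(\sqrt2/2)^\ell$ as $q\to\infty$.
\end{example}

Finally, \cite[Theorem 1.6]{LPSX} states that $\rho$ is unbounded on transitive groups.
For this it suffices to take direct powers of one group found in \cite[Theorem 5.1]{MRS} and described in \cite[Section 5.2]{LPSX}.

\begin{example}
Let $G=\FF_5^2{:}\SL(2,3)$ be the sharply $2$-transitive Frobenius group of order $600$ with this complement.
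An element $c\in\SL(2,3)$ of order $4$ satisfies $c^2=-1$, so it has an eigenvector $v\in\FF_5^2$.
Let $\Omega$ be the set of cosets of the core-free subgroup $\langle v,c\rangle$ of order $20$.
The non-zero vectors are all conjugate in $G$, as are the elements of order $4$.
So each element of the subgroup $S=\FF_5^2{:}\mathrm{Q}_8$ of order $200$ is conjugate to $1$, $v$, $c$ or $c^2$, and $S$ is intersecting.
Then $S^\ell$ is intersecting for $G^\ell$ acting coordinatewise on $\Omega^\ell$, and
\[
\rho(G^\ell/\Omega^\ell)\ge\Bigl(\frac{200}{\sqrt{600\cdot20}}\Bigr)^{\ell}=\Bigl(\frac{10}{3}\Bigr)^{\ell/2},
\]
which tends to infinity with $\ell$.
\end{example}

\end{document}
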